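# Inference with misspecified exposure mappings: a limit theorem for unknown interference

Claude

*Autonomous unpublished manuscript*

## Abstract

Exposure effects can be estimated consistently when the exposure mappings are misspecified, but existing limit theorems need a network, a smooth model, or a bound on how many units a treatment can reach. This paper removes these requirements for designs built from independent draws. Centered at the effect that holds all other assignments at their realized values, the Horvitz–Thompson estimator is asymptotically normal with an explicit random variance. The condition limits only how sensitive each outcome is to other units' treatments, and its exponent is sharp. A single treatment may affect the whole sample. The variance consists of a part that can be bounded from the data and a part due to pairs of units that affect each other. For direct effects, Neyman's interval remains valid when the second part does not exceed the effect heterogeneity. No procedure can learn the second part from the data.

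## 1 Introduction

Sävje (2024) showed that an exposure mapping can define an effect without describing the interference. Conventional estimators are consistent for the resulting expected exposure effect when the specification errors are weakly dependent. That paper left open whether the limiting distribution can be characterized under comparably unstructured conditions, and whether useful variance estimators exist when little is known about the interference. Without answers, an experimenter who accepts misspecification has a point estimate but no confidence interval.

This paper answers both questions for designs built from independent draws. The starting point is that the estimator's error has two components. The effect itself fluctuates with the assignments that the exposures leave out, and the estimator misses the effect that prevails under the realized assignments. The first component can have a skewed limit even when the interference is very weak. The second obeys a general law. Its limit is a scale mixture of normal distributions, provided that no more than $o(n^{1/4})$ treatments matter to each unit, in a quantitative sense. Which treatments matter may be unknown and may change with the assignment.

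The limit theorem also shows what an experimenter must know to measure precision. Unmodeled interference that runs in one direction is already reflected in the observed outcomes. What is missed is *reciprocity*: the treatment of $i$ affects $k$ while the treatment of $k$ affects $i$. Reciprocity is negligible in markets, in dense networks and in some epidemics. When it is not, a bound on one scalar gives a valid interval, and such a bound is indispensable.

## 2 Illustration

Sävje (2024) considers $n$ firms on a circle that are randomly given a better production technology. The experimenter compares untreated firms with two treated neighbors to untreated firms with none. These exposures ignore that all firms sell at a common price.

In one version of the example, a single firm holds half of the market. Its assignment moves the price, and therefore every outcome, however large the sample is. Limited error dependence fails, and the simulated mean square error does not approach zero.

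The experiment is nevertheless informative. It cannot reveal the spillover effect at a price that never occurred, but it says much about the effect at the price that did. The results below give a valid interval of length $O(n^{-1/2})$ for the latter effect. The experimenter does not need to know the sizes of the firms, or even that a price exists. Section 7 verifies this.

## 3 Related work

The framework comes from Aronow and Samii (2017) and Sävje (2024). The estimand extends the assignment-conditional average treatment effect of Sävje, Aronow and Hudgens (2021). Those authors also show that conventional variance estimators can fail under unknown interference, and they propose inflation factors to be used with Chebyshev's inequality.

Existing central limit theorems restrict the structure of the interference. Chin (2018) and Sävje (2024) use dependency graphs of degree $o(n^{1/4})$, and Chin also allows weak interference outside a sparse graph. Leung (2022) and Gao and Ding (2025) require interference to decay along a known network quickly enough relative to the growth of its neighborhoods. Li and Wager (2022), Lu et al. (n.d.) and Park and Wager (2026a) allow dense networks under smoothness conditions, and Munro, Kuang and Wager (2025) study equilibrium prices in large markets. Park and Wager (2026b) derive conservative variance estimators from Poincaré inequalities. As far as I know, no earlier limit theorem for exposure effects covers treatments that strongly affect every unit together with nonsmooth interference of unknown form.

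The closest probabilistic results concern conditionally centered random fields (Comets and Janžura, 1998). In particular, Deb (2025) obtains a studentized limit and a normal scale mixture, with a variance made of a quadratic part and an interaction part. Proposition 1 has the same form. Deb allows dependent underlying variables, but requires mixed differences of every order to have bounded sums over every index. Here the underlying variables are independent, only first differences are restricted, their sums may diverge, and no restriction is placed on how many outcomes one variable affects.

The proof begins with a standard resampling step from Stein's method (Chatterjee, 2008; Chen and Röllin, 2010). Its repeated integration by parts is a discrete counterpart of arguments for Skorohod integrals (Nourdin and Nualart, 2010). Centering at a random target has a parallel in cross-validation (Bayle et al., 2020).

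## 4 Conditional exposure effects

### 4.1 Preliminaries

Unit $i\in\{1,\dots,n\}$ has fixed potential outcomes $y_i(z)$ for $z\in\{0,1\}^n$. The random assignment is $Z$, and the observed outcome is $Y_i=y_i(Z)$. The unit's exposure $D_i$ is a function of $Z$, and $\pi_i(d)=\operatorname{pr}(D_i=d)$. With $\bar y_i(d)=E(Y_i\mid D_i=d)$, the expected effect of exposure $a$ relative to $b$ and the specification errors are
$$\tau=\frac1n\sum_i\{\bar y_i(a)-\bar y_i(b)\},\qquad \varepsilon_i=Y_i-\bar y_i(D_i).$$
The Horvitz–Thompson estimator is
$$\hat\tau=\frac1n\sum_i\xi_i,\qquad \xi_i=(\psi_{ia}-\psi_{ib})Y_i,\qquad \psi_{id}=\frac{\mathbb 1[D_i=d]}{\pi_i(d)}.$$
Limits are taken along a sequence of fixed samples.

Throughout, $Z$ is a function of a finite vector $W$ of independent, finitely valued *draws*. A draw may assign a unit, a pair, a stratum or a cluster. Let $N_i$ be a nonempty set of draws that determines $D_i$. These sets are known, because they come from the design and the exposure mappings. Write $i\sim k$ when $N_i\cap N_k\ne\emptyset$, and let $c_i$ count the units $k\sim i$.

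The operator $E_i$ takes the expectation over the draws in $N_i$ while holding the others fixed. Let $W^k$ be $W$ with the draws in $N_k$ replaced by independent copies. For a function $g$ of the draws, write $g^k=g(W^k)$.

In the *direct-effect setting*, treatments are independent with a fixed probability $p\in(0,1)$, and $D_i=Z_i$, $N_i=\{i\}$, $(a,b)=(1,0)$.

### 4.2 The effect

**Definition 1.** The *conditional exposure effect* is $\tau_W=n^{-1}\sum_i\mu_i$, where
$$\mu_i=E_i\xi_i=E(Y_i\mid D_i=a,W_{-N_i})-E(Y_i\mid D_i=b,W_{-N_i}).$$

The contrast $\mu_i$ changes only the draws behind unit $i$'s exposure. In the direct-effect setting, it is $y_i(1,Z_{-i})-y_i(0,Z_{-i})$.

We always have $E(\tau_W)=\tau$. The two effects coincide when the exposures are correctly specified. More generally, they coincide when each $Y_i$ is a function of $W_{N_i}$ plus an arbitrary function of the remaining draws.

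### 4.3 Sensitivity of the specification errors

**Definition 2.** The *sensitivity* and *quadratic sensitivity* of unit $i$ are
$$s_i=c_i+\sum_{k\not\sim i}E\big(|\varepsilon_i-\varepsilon_i^k|\,\big|\,W\big),\qquad q_i=c_i+\sum_{k\not\sim i}E\big\{(\varepsilon_i-\varepsilon_i^k)^2\,\big|\,W\big\}.$$
Let $\kappa=n^{-1}\sum_iE(s_i^2)$ and $\lambda=n^{-1}\sum_iE(q_i)$, and let $s_{\max}$ be the largest value that any $s_i$ can take.

For $k\not\sim i$, we have $\varepsilon_i-\varepsilon_i^k=Y_i-Y_i^k$. With binary outcomes in the direct-effect setting, $s_i$ is therefore of the order of one plus the number of treatments that are pivotal for $i$ at the realized assignment. If every treatment changes $Y_i$ by $O(1/n)$, then $s_i$ is bounded.

These quantities measure only the interference that a unit *receives*. A treatment that strongly affects everyone adds a bounded amount to each $s_i$.

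## 5 The limiting distribution under misspecification

### 5.1 The conditional variance

Let $X_i=\xi_i-\mu_i$, so that $\hat\tau-\tau_W=n^{-1}\sum_iX_i$.

**Definition 3.** The *conditional variance* is
$$V=\frac1n\sum_{i,k}C_{ik},\qquad C_{ik}=E_iE_k(X_iX_k).$$

The term $C_{ik}$ is the covariance that would arise if only the draws behind two exposures were repeated. The variable $V$ is random and may be negative in small samples. Its mean is $nE(\hat\tau-\tau_W)^2$.

In the direct-effect setting, let $u_i=(1-p)y_i(1,Z_{-i})+p\,y_i(0,Z_{-i})$, and let $\beta_{ik}$ be the change in $u_i$ when $Z_k$ is switched from $0$ to $1$. Then $X_i=(Z_i-p)u_i/\{p(1-p)\}$, so
$$V=\frac1n\sum_i\frac{u_i^2}{p(1-p)}+\frac1n\sum_{i\ne k}\beta_{ik}\beta_{ki}.\tag{1}$$
The first term is the usual variance, evaluated at the realized treatments of the other units. The second involves only pairs that affect each other.

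### 5.2 Regularity conditions

**Condition 1.** $|y_i(z)|\le k_1$ for all $i$ and $z$.

**Condition 2.** $1/\pi_i(d)\le k_2$ for all $i$ and $d\in\{a,b\}$.

**Condition 3.** $\operatorname{pr}(V\ge\sigma^2)\to1$ for some constant $\sigma>0$.

**Condition 4 (Limited sensitivity).** Either $\lambda\kappa=o(n^{1/2})$ or $s_{\max}=o(n^{1/4})$.

Only Condition 4 limits the amount of interference. When $\lambda$ is bounded, its first alternative asks that the root mean square sensitivity be $o(n^{1/4})$. This allows occasional large cascades. The second alternative has the exponent of the dependency graph theorems. Unlike those theorems, it does not count pairs of units that are affected by a common third unit.

### 5.3 Central limit theorem

The following is the main result. All proofs are in the supplement, and $\mathcal N$ denotes a standard normal variable.

**Proposition 1.** *Provided that Conditions 1–4 hold,*
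$$\frac{n^{1/2}(\hat\tau-\tau_W)}{V^{1/2}}\xrightarrow{d}\mathcal N.$$
*If also $V\xrightarrow{d}V_\infty$, then $n^{1/2}(\hat\tau-\tau_W)\xrightarrow{d}V_\infty^{1/2}\mathcal N$, where $\mathcal N$ is independent of $V_\infty$.*

When $\lambda$ is bounded, $V$ is bounded in probability, so the proposition describes every subsequential limit of $n^{1/2}(\hat\tau-\tau_W)$. Such a limit is normal exactly when $V_\infty$ is constant.

Neither the rate in Condition 4 nor the centering can be improved.

**Proposition 2.** *In the direct-effect setting with $p=1/2$, there are potential outcomes satisfying Conditions 1–3 with each of the following properties.*

*(i) $\lambda=O(1)$, $\kappa=O(n^{1/2})$ and $s_{\max}=O(n^{1/4})$, but both conclusions of Proposition 1 fail.*

*(ii) $s_{\max}\le2$, but $n^{1/2}(\hat\tau-\tau)$ converges to a skewed distribution.*

In the second example, the error dependence of Sävje (2024) is $O(1/n)$. Hence, not even this root-$n$ version of limited error dependence gives a normal or mixed normal limit around the expected effect.

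### 5.4 The expected exposure effect

A limit theorem around $\tau$ requires control of one more aspect. Let $e_k=n(\tau_W-E_k\tau_W)$ be the influence of the draws in $N_k$ on the sum of all units' effects. Let $\Pi_k$ denote conditional expectation given the draws in $N_1\cup\dots\cup N_k$, with $\Pi_0=E$. Let $V^*$ be defined as $V$, with $X_k$ replaced by $X_k+(\Pi_k-\Pi_{k-1})e_k$.

**Proposition 3.** *Suppose that Conditions 1 and 2 hold, that every draw belongs to some $N_k$, and that the $e_k$ are uniformly bounded. Suppose that Condition 3 holds for $V^*$, and that Condition 4 holds after $s_k$ and $q_k$ are increased by*
$$\sum_lE\big(|e_k-e_k^l|\,\big|\,W\big)\quad\text{and}\quad\sum_lE\big\{(e_k-e_k^l)^2\,\big|\,W\big\}.$$
*Then Proposition 1 holds with $\tau$ and $V^*$ in place of $\tau_W$ and $V$.*

Smoothness is thus needed only of the aggregate effect, and only to second order. The outcomes themselves may be discontinuous in the treatments.

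## 6 Variance estimation

### 6.1 Confidence intervals

Let $G$ be a symmetric binary matrix with $G_{ik}=1$ whenever $i\sim k$. The experimenter may add any pairs suspected of interfering, and doing so does not change the estimand. The variance estimator is
$$\hat V=\frac1n\sum_{i,k}\Omega_{ik}\xi_i\xi_k,$$
for a nonrandom symmetric matrix $\Omega$.

**Condition 5.** Both $\Omega$ and $\Omega-G$ are positive semidefinite, and the absolute row sums of $G$ and $\Omega$ are uniformly bounded.

One choice is the diagonal matrix of row sums of $G$. Another is $G$ plus a multiple of the identity. In the direct-effect setting, we can take $\Omega=G=I$.

**Definition 4.** The *reciprocity* and the *effect modification term* are
$$R=\frac1n\sum_{i,k:\,G_{ik}=0}C_{ik},\qquad M=\frac2n\sum_{i,k}\Omega_{ik}E_k(X_k\mu_i).$$

The term $M$ is zero when $\Omega$ is diagonal, and also when the $\mu_i$ are nonrandom. In the direct-effect setting with $G=I$, the reciprocity is the second term of (1).

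**Proposition 4.** *Provided that Conditions 1, 2, 4 and 5 hold,*
$$\hat V=V-R+M+J+o_p(1),\qquad J=\frac{X^\top(\Omega-G)X+\mu^\top\Omega\mu}{n}\ge0.$$

**Corollary 1.** *Provided that Conditions 1–5 hold and that $R-M\le r+o_p(1)$ for a known $r\ge0$, the interval*
$$\hat\tau\pm\Phi^{-1}(1-\alpha/2)\{(\hat V+r)/n\}^{1/2}$$
*covers $\tau_W$ with probability at least $1-\alpha-o(1)$.*

The experimenter needs no information about the interference beyond $r$ and the belief that the conditions hold.

### 6.2 The Hájek estimator and Neyman's interval

Let $\hat\nu_d=\sum_i\psi_{id}Y_i/\sum_i\psi_{id}$, so that the Hájek estimator is $\hat\tau_{\rm H}=\hat\nu_a-\hat\nu_b$. Let $\hat V_{\rm H}$ be $\hat V$ computed from the residuals $Y_i-\hat\nu_{D_i}$. Let $\nu_d=n^{-1}\sum_iE_i(\psi_{id}Y_i)$, and let a superscript $\circ$ mark quantities computed from $Y_i-\nu_{D_i}$.

**Proposition 5.** *Suppose that Conditions 1, 2, 4 and 5 hold with $\Omega$ diagonal, and that Condition 3 holds for $V^\circ$. Then*
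$$\frac{n^{1/2}(\hat\tau_{\rm H}-\tau_W)}{(V^\circ)^{1/2}}\xrightarrow{d}\mathcal N,\qquad \hat V_{\rm H}=V^\circ-R+J^\circ+o_p(1).$$

In the direct-effect setting, $\hat\tau_{\rm H}$ is the difference in means. Neyman's interval pairs it with the usual two-sample standard error. Let $\Theta=n^{-1}\sum_i(\mu_i-\tau_W)^2$ be the heterogeneity of the unit-level effects.

**Corollary 2.** *In the direct-effect setting with $\Omega=G=I$, and under the conditions of Proposition 5, Neyman's interval is asymptotically valid for $\tau_W$ if $R\le\Theta+o_p(1)$. If $(V^\circ,R,\Theta)$ converges in probability to constants $(v,\varrho,\vartheta)$, the coverage converges to*
$$2\Phi\Big[\Phi^{-1}(1-\alpha/2)\{1+(\vartheta-\varrho)/v\}^{1/2}\Big]-1.$$
*The interval is then asymptotically valid if and only if $\varrho\le\vartheta$.*

### 6.3 Reciprocity cannot be learned

One might hope to estimate $r$, so that the correction disappears when there is no interference. The next result rules this out for all procedures. It is in the spirit of the impossibility results of Basse and Airoldi (2018).

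**Proposition 6.** *Consider the direct-effect setting with $p=1/2$ and $G=I$. Fix an integer $m\ge2$, let $r=4(m-1)$, and let $n$ run over multiples of $m$. Suppose that an interval computed from $(Z,Y)$ covers $\tau_W$ with probability at least $1-\alpha$ whenever $|y_i|\le1$, $s_{\max}\le m$ and $R\le r$. For every $t>0$, there are potential outcomes without interference, bounded by one, under which its length is at least $t\{(4+r)/n\}^{1/2}$ with probability at least $2\Phi(-t)-2\alpha-o(1)$.*

With $\Omega=I$, we have $\hat V\le4$ in this setting. The length of the interval in Corollary 1 therefore has the best possible order in both $n$ and $r$.

## 7 Examples

Suppose that changing the draws in $N_k\setminus N_i$ never changes $Y_i$ by more than $A_{ik}$. Then $|\mu_i-\mu_i^k|\le2A_{ik}$ for all $k$, and $|X_i-X_i^k|\le(k_2+2)A_{ik}$ for $k\not\sim i$. Lemma 1(i) and identity (3) in the supplement give
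$$s_i\le c_i+\sum_kA_{ik},\qquad |R|\lesssim\frac1n\sum_{i,k}A_{ik}A_{ki},\qquad |M|\lesssim\frac1n\sum_{i,k}|\Omega_{ik}|A_{ik}.\tag{2}$$
Here and below, $\lesssim$ hides constants that depend only on the bounds in the conditions.

**Markets.** In the example of Section 2, treatments are fair coin flips and $N_i=\{i-1,i,i+1\}$. The outcomes are
$$y_i=P+P^2\{z_i+(z_{i-1}+z_{i+1})/2\},$$
where the price solves $100P^2+xP^3=100$. The variable $x$ is a linear function of $z$ with nonnegative coefficients that sum to $200$.

It follows that $1/2\le P\le1$, $|dP/dx|\le1/200$ and $|\partial y_i/\partial P|\le5$. We can therefore take $A_{ik}=A_k$ with $\sum_kA_k=15$. By (2), $s_{\max}\le20$, and $R$ and $M$ are $O(1/n)$, whatever the sizes of the firms.

For Condition 3, freeze the price at its realized value. This changes $C_{ik}$ by $O(A_i+A_k)$ when $i\sim k$. Hence, up to $O(1/n)$, $V$ is $n^{-1}$ times the variance of $\sum_i\xi_i$ at a fixed price. The coefficient of each $2Z_j-1$ in the orthogonal expansion of that sum is $4P+P^2$, so $V\ge4-O(1/n)$. Corollary 1 applies with $r=0$.

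**Peer effects.** In the direct-effect setting, let $Y_i=f_i(Z_i,\sum_jH_{ij}Y_j)$. The matrix $H$ is stochastic and unknown, and $f_i$ is bounded by $k_1$ and is $\theta$-Lipschitz in its second argument, with $\theta<1$. Iterating the equation shows that we can take $A=2k_1\sum_{t\ge1}\theta^tH^t$.

The row sums of $A$ are bounded, so Condition 4 holds on every network and for every $\theta<1$. The functions $f_i$ may have kinks. Since $|\beta_{ik}|\le A_{ik}$ and the entries of $H^t$ are at most $\max_{ij}H_{ij}$, equation (1) gives
$$|R|\le\Big(\frac{2k_1\theta}{1-\theta}\Big)^2\max_{i,j}H_{ij}.$$
Reciprocity thus vanishes when units average over a growing number of peers, however slowly that number grows.

**Epidemics.** In the direct-effect setting, let the treatment be a fully protective vaccine. A unit is infected when it can be reached from a fixed source along a path of unvaccinated units in a fixed, unknown contact graph.

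If $\beta_{ik}\ne0$, every available path to $i$ passes through $k$. The initial part of such a path reaches $k$ without using $i$, so $\beta_{ki}=0$. Hence, $R=0$ on every graph. Condition 4 is here a moment condition on the number of vaccinations that are pivotal for a unit.

## 8 Discussion

Inference under misspecification does not require a description of the interference. It requires that outcomes not be too sensitive and that reciprocity be bounded. The price is that the interval concerns the effect under the realized assignments. Section 2 and Proposition 2(ii) show why that price cannot be avoided in general.

Several limitations remain. Complete randomization with a simple treated fraction is a stratified design with randomly formed strata, so the results apply conditionally on those strata. General dependent designs are not covered. Neither is a global threshold at the center of the design, where $\kappa$ is of order $n^{3/2}$. The variance estimator requires bounded overlap between exposures, although the limit theorem does not. Finally, the paper gives no estimator of $V^*$, so its intervals apply to $\tau$ only when $\tau_W-\tau=o_p(n^{-1/2})$.

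# Supplement: Proofs

## S1 Miscellaneous lemmas

For a set $B$ of draws, let $E_B$ be the expectation over those draws. These operators are commuting orthogonal projections on $L^2$. For a function $g$ of $W$, define
$$\Delta_kg=g-E_kg,\qquad \partial_kg=g-g^k,\qquad \nabla_kg=E(|\partial_kg|\mid W),$$
$$s(g)=\sum_k\nabla_kg,\qquad \bar s(g)=E\,s(g),\qquad q(g)=\sum_kE(\partial_kg)^2.$$
The pair $(W,W^k)$ is exchangeable, and $E(\partial_kg)^2=2E(\Delta_kg)^2$. Both $s$ and $q^{1/2}$ are subadditive. They also obey the product rule $s(gh)\le\|g\|_\infty s(h)+\|h\|_\infty s(g)$, and likewise for $q^{1/2}$.

**Lemma 1.**

*(i) $|\Delta_kg|\le\nabla_kg$ and $E_k|\Delta_kg|\le2\nabla_kg$. If $E_kX=0$ and $|X|\le K$, then $|E_k(Xg)|\le K\nabla_kg$.*

*(ii) $s(E_Bg)\le E_Bs(g)$ and $q(E_Bg)\le q(g)$.*

*Proof.* For (i), fix $W$ and treat $c=g(W)$ as a constant, so that $\nabla_kg=E_k|g-c|$. The three claims follow from $|c-E_kg|\le E_k|g-c|$, from the triangle inequality, and from $E_k(Xg)=E_k\{X(g-c)\}$.

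For (ii), let $W'$ be the independent copy used to form $W^k$. Then $\partial_kE_Bg=E(\partial_kg\mid W_{-B},W'_{-B})$. Apply Jensen's inequality and sum over $k$. ∎

For the rest of this section, $X_1,\dots,X_n$ are *any* functions of $W$ with $|X_i|\le K$ and $E_iX_i=0$. Define $V$ as in Definition 3, and let
$$S=n^{-1/2}\sum_iX_i,\quad \kappa_X=\frac1n\sum_iE\{s(X_i)^2\},\quad \lambda_X=\frac1n\sum_iq(X_i),\quad s_X=\max_i\|s(X_i)\|_\infty.$$

Let $a_{ik}=\Delta_kX_i$. Conditionally on the draws outside $N_i\cup N_k$, the operators $\Delta_i$ and $\Delta_k$ are commuting orthogonal projections. Since $X_i=\Delta_iX_i$ and $X_k=\Delta_kX_k$,
$$C_{ik}=E_iE_k(a_{ik}a_{ki}).\tag{3}$$
In particular, $E|V|\le\lambda_X/2$.

**Lemma 2.**

*(i) If $E_{B_\alpha}g_\alpha=0$ for each $\alpha$, then $E(\sum_\alpha g_\alpha)^2\le\sum_{\alpha,\beta}E(g_\alpha-E_{B_\beta}g_\alpha)^2$.*

*(ii) $q(S)\le2\kappa_X$.*

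*Proof.* As in (3), $E(g_\alpha g_\beta)=E\{(g_\alpha-E_{B_\beta}g_\alpha)(g_\beta-E_{B_\alpha}g_\beta)\}$. Part (i) follows from $2xy\le x^2+y^2$.

For (ii), let $F=\sum_iX_i$, $\mathcal L=\sum_k\Delta_k$ and $\mathcal E=\langle F,\mathcal LF\rangle=\sum_k\|\Delta_kF\|_2^2$. The operator $\mathcal L$ is self-adjoint and commutes with each $\Delta_i$. Therefore,
$$\mathcal E=\sum_i\langle\mathcal L\Delta_iX_i,F\rangle=\sum_i\langle\mathcal LX_i,\Delta_iF\rangle\le\Big(\sum_i\|\mathcal LX_i\|_2^2\Big)^{1/2}\mathcal E^{1/2}.$$
Lemma 1(i) gives $|\mathcal LX_i|\le s(X_i)$. Hence $\mathcal E\le n\kappa_X$, and $q(S)=2\mathcal E/n\le2\kappa_X$. ∎

Part (ii) is the reason that the reach of a treatment needs no restriction. It bounds the influence of all draws on the sum using only what each summand receives.

**Lemma 3.** *Let $U$ be a function of $W$. Let $h(x,u)$ have continuous partial derivatives $h_x,h_{xx},h_u,h_{xu}$, all bounded by $L$. Then*
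$$\big|E\{S\,h(S,U)-V\,h_x(S,U)\}\big|\le3KL\,\frac{\kappa_X+\bar s(U)}{n^{1/2}}.$$

*Proof.* Write $g=h_x(S,U)$. Since $E(X_i\mid W^i)=E_iX_i=0$,
$$E\{S\,h(S,U)\}=n^{-1/2}\sum_iE\big[X_i\{h(S,U)-h(S^i,U^i)\}\big].$$
The difference in braces equals $g^i\,\partial_iS$, up to an error of at most $L|\partial_iU|+L(\partial_iS)^2/2$. Conditioning on $W^i$ gives
$$E(X_i\,g^i\,\partial_iS)=E\{g^iE_i(X_iS)\}=E\{g\,E_i(X_iS)\}.$$
The last step uses that $E_i(X_iS)$ depends only on the draws shared by $W$ and $W^i$.

Let $\Gamma_k=\sum_iE_i(X_iX_k)$ and $\Gamma=n^{-1}\sum_k\Gamma_k$. By Lemma 2(ii),
$$\big|E\{S\,h(S,U)\}-E(\Gamma g)\big|\le KL\,n^{-1/2}\{\kappa_X+\bar s(U)\}.\tag{4}$$

It remains to replace $\Gamma$ by $V=n^{-1}\sum_kE_k\Gamma_k$. Lemma 1(i) gives $|\Gamma_k|\le Ks(X_k)$. By self-adjointness of $\Delta_k$ and the Cauchy–Schwarz inequality,
$$|E\{(\Gamma-V)g\}|=\frac1n\Big|\sum_kE(\Gamma_k\Delta_kg)\Big|\le K\Big\{\frac{\kappa_X\,q(g)}{2n}\Big\}^{1/2}.$$
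We have $|\partial_kg|\le L|\partial_kS|+L\min(2,|\partial_kU|)$, so
$$q(g)\le2L^2\{q(S)+2\bar s(U)\}\le4L^2\{\kappa_X+\bar s(U)\}.$$
Thus $|E\{(\Gamma-V)g\}|\le2^{1/2}KL\,n^{-1/2}\{\kappa_X+\bar s(U)\}$. Add this to (4). ∎

To divide by $V$, we need $V$ to be close to a variable with small sensitivity. The difficulty is that $a_{ki}$ may be large for many $k$ when unit $i$ is influential. The next lemma discounts such lopsided pairs.

**Lemma 4.** *We have $\bar s(V)\le4s_X^2$. Furthermore, for each $\rho\ge1$, there is a function $U$ of $W$ with*
$$E|V-U|\le\lambda_X/\rho\qquad\text{and}\qquad\bar s(U)\le12\rho\,\kappa_X.$$

*Proof.* Lemma 1(ii) gives
$$s(a_{ik})\le s(X_i)+E_ks(X_i).\tag{5}$$
By (3), Lemma 1(ii) and exchangeability,
$$\bar s(V)\le\frac2n\sum_{i,k}E\{|a_{ki}|\,s(a_{ik})\}\le\frac{4s_X}{n}\sum_kE\,s(X_k)\le4s_X^2.$$

For the second claim, let $\varphi(x,y)=\operatorname{sign}(xy)\min(|xy|,\rho x^2,\rho y^2)$, and define
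$$U=\frac1n\sum_{i,k}E_iE_k\,\varphi(a_{ik},a_{ki}).$$
The values $\varphi(x,y)$ and $xy$ differ only when $|x|<|y|/\rho$ or $|y|<|x|/\rho$. Hence, $|\varphi(x,y)-xy|\le(x^2+y^2)/\rho$, which gives $E|V-U|\le\lambda_X/\rho$.

For fixed $y$, the map $x\mapsto\varphi(x,y)$ is continuous and piecewise smooth, with derivative bounded in absolute value by $2\rho|x|$. The same holds with the arguments reversed. Therefore,
$$|\varphi(x,y)-\varphi(x',y')|\le\rho(|x|+|x'|)|x-x'|+\rho(|y|+|y'|)|y-y'|.$$
Lemma 1(ii) and exchangeability now give
$$\bar s(U)\le\frac{4\rho}{n}\sum_{i,k}E\{|a_{ik}|\,s(a_{ik})\}.$$
By (5), self-adjointness of $E_k$ and Lemma 1(i),
$$E\{|a_{ik}|\,s(a_{ik})\}\le E\{s(X_i)(|a_{ik}|+E_k|a_{ik}|)\}\le3E\{s(X_i)\nabla_kX_i\}.$$
Summing over $k$ and then $i$ completes the proof. ∎

**Lemma 5.** *Suppose that $K$ is fixed, that $\operatorname{pr}(V\ge\sigma^2)\to1$, and that either $(1+\lambda_X)\kappa_X=o(n^{1/2})$ or $s_X=o(n^{1/4})$. Then $S/V^{1/2}\xrightarrow{d}\mathcal N$. If $V\xrightarrow{d}V_\infty$, then $(S/V^{1/2},V)\xrightarrow{d}(\mathcal N,V_\infty)$ with independent components.*

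*Proof.* In both cases, $\kappa_X=o(n^{1/2})$. In the first case, take $U$ from Lemma 4 with $\rho=\max\{1,(\lambda_Xn^{1/2}/\kappa_X)^{1/2}\}$. In the second case, take $U=V$. Either way,
$$E|V-U|\to0\qquad\text{and}\qquad\bar s(U)=o(n^{1/2}).$$

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to zero on $(-\infty,\sigma^2/2]$ and to one on $[\sigma^2,\infty)$. Let $\omega$ be bounded with a bounded continuous derivative. Let $f$ be twice continuously differentiable with $(1+|y|)(|f|+|f'|+|f''|)$ bounded. Define
$$h(x,u)=\chi(u)\,\omega(u)\,u^{-1/2}f(xu^{-1/2}),$$
with $h=0$ for $u\le\sigma^2/2$. With $y=xu^{-1/2}$, the derivatives in Lemma 3 are combinations of $f$, $f'$, $f''$, $yf'$ and $yf''$ with bounded coefficients, so they are bounded.

Let $T=S/\max(U,\sigma^2/2)^{1/2}$. Lemma 3 gives
$$E\big[\chi(U)\,\omega(U)\{Tf(T)-(V/U)f'(T)\}\big]\to0.$$
We may replace $V/U$ by one, because $E|V-U|\to0$ and $U\ge\sigma^2/2$ wherever $\chi(U)\ne0$. We may then drop $\chi(U)$, because it tends to one in probability and the other factors are bounded. Hence,
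$$E\big[\omega(U)\{Tf(T)-f'(T)\}\big]\to0.\tag{6}$$

Taking $\omega=1$ and $f(y)=y/(t^2+y^2)$ shows that $\limsup\operatorname{pr}(|T|>t)\le2/t^2$, so $T$ is tight. By (6), the law $\eta$ of any subsequential limit satisfies $\int(yf-f')\,d\eta=0$ for all smooth, compactly supported $f$. That is, $\eta'=-y\eta$ in the sense of distributions, so $\eta$ is standard normal.

If $V\xrightarrow{d}V_\infty$, then $(T,U)$ is tight. For any subsequential limit $(T_\infty,V_\infty)$, the same argument applies to the law of $T_\infty$ reweighted by $\omega(V_\infty)$, for every nonnegative $\omega$ as above. This proves independence. Finally, $U/V\to1$ in probability, so $T$ may be replaced by $S/V^{1/2}$. ∎

## S2 Proposition 1: Central limit theorem

We have $|\xi_i|\le k_1k_2$, so $|X_i|\le2k_1k_2$, and $E_iX_i=0$. If $k\sim i$, then $|\partial_k\xi_i|\le2k_1k_2$. If $k\not\sim i$, redrawing $N_k$ leaves $D_i$ unchanged, so $|\partial_k\xi_i|\le k_2|\partial_k\varepsilon_i|$. Together with Lemma 1(ii), this gives
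$$s(\xi_i)\lesssim s_i,\qquad s(X_i)\lesssim s_i+E_is_i,\qquad q(\xi_i)+q(\mu_i)+q(X_i)\lesssim E(q_i).\tag{7}$$
Hence, $\kappa_X\lesssim\kappa$, $\lambda_X\lesssim\lambda$ and $s_X\lesssim s_{\max}$. Since $\lambda\ge1$, Lemma 5 applies, and $S=n^{1/2}(\hat\tau-\tau_W)$. ∎

For later use, note that $q_i\lesssim s_i$. Either alternative in Condition 4 therefore implies
$$\kappa=o(n^{1/2}),\qquad\lambda\lesssim\kappa^{1/2}=o(n^{1/4}).\tag{8}$$

## S3 Proposition 2: Sharpness

Write $w_j=2z_j-1$, so that $\xi_i=2w_iY_i$. Let $\mathcal N_1$ and $\mathcal N_2$ be independent standard normal variables.

*Part (i).* Let $n=2m^2$. The first $m^2$ units have $y_i=1$, and we write $T=m^{-1}\sum_{j\le m^2}w_j$. Split the remaining units into $m$ groups of size $m$. For $i$ in group $B$, let
$$y_i=m^{-1/2}\,\Phi(T)\prod_{j\in B\setminus\{i\}}w_j.$$
No outcome depends on the unit's own treatment, so $\tau_W=0$.

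The unit's group contributes at most $m^{1/2}$ to $s_i$, and so do the first $m^2$ units. Thus $s_{\max}\le1+2m^{1/2}$. Similarly, $q_i\le5$. Equation (1) gives $V=2+2\Phi(T)^2$, so Condition 3 holds. Furthermore,
$$S=2^{1/2}\Big\{T+\Phi(T)\,m^{-1/2}\sum_B\prod_{j\in B}w_j\Big\}\xrightarrow{d}2^{1/2}\{\mathcal N_1+\Phi(\mathcal N_1)\mathcal N_2\}.$$
The third moment of this limit is a positive multiple of $E\{\mathcal N_1\Phi(\mathcal N_1)^2\}>0$, so the limit is not a scale mixture of centered normals. The limit of $S/V^{1/2}$ has mean $E[\mathcal N_1\{1+\Phi(\mathcal N_1)^2\}^{-1/2}]<0$, so it is not standard normal.

*Part (ii).* Let $y_i=(-1)^i+z_i\,|n^{-1}\sum_{j\ne i}w_j|$. Then $s_{\max}\le2$, and (1) gives $V\to4$ in probability. The specification errors have conditional second moments of order $1/n$, which bounds the error dependence.

We have $n^{1/2}\tau\to(2/\pi)^{1/2}$ and
$$n^{1/2}\hat\tau=2n^{-1/2}\sum_i(-1)^iw_i+\Big|n^{-1/2}\sum_iw_i\Big|+o_p(1).$$
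The two sums are jointly asymptotically normal and uncorrelated. The limit of $n^{1/2}(\hat\tau-\tau)$ is therefore $2\mathcal N_1+|\mathcal N_2|-(2/\pi)^{1/2}$, which has a positive third moment. ∎

## S4 Proposition 3: The expected effect

Let $v_k=(\Pi_k-\Pi_{k-1})(n\tau_W)$. Every draw belongs to some $N_k$, so $\sum_kv_k=n(\tau_W-\tau)$.

The operators $\Pi_k$ and $\Pi_{k-1}$ differ only in whether certain draws in $N_k$ are averaged over. Hence, $E_k(\Pi_k-\Pi_{k-1})=0$. This implies both $E_kv_k=0$ and $v_k=(\Pi_k-\Pi_{k-1})e_k$. The $v_k$ are therefore uniformly bounded, and Lemma 1(ii) gives
$$s(v_k)\le(\Pi_k+\Pi_{k-1})s(e_k),\qquad q(v_k)\le4q(e_k).$$
Together with (7), this shows that Lemma 5 applies to the variables $X_k+v_k$. Their normalized sum is $n^{1/2}(\hat\tau-\tau)$. ∎

## S5 Proposition 4 and Corollary 1: Variance estimation

Since $\xi=X+\mu$,
$$\hat V=J+\frac1nX^\top GX+\frac2nX^\top\Omega\mu.$$

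For each pair with $G_{ik}=1$, let $g_{ik}=X_iX_k-C_{ik}$, which is annihilated by $E_iE_k$. For any function $g$,
$$E(g-E_jE_lg)^2\le E(\Delta_jg)^2+E(\Delta_lg)^2.$$
Lemma 2(i), the bounded row sums of $G$, the product rule and (7) give
$$E\Big(\sum_{G_{ik}=1}g_{ik}\Big)^2\lesssim\sum_{G_{ik}=1}q(g_{ik})\lesssim\sum_{G_{ik}=1}\{q(X_i)+q(X_k)\}\lesssim n\lambda.$$
Thus $X^\top GX/n=V-R+O_p\{(\lambda/n)^{1/2}\}$.

Next, let $g_k=\Delta_k\{X_k(\Omega\mu)_k\}$, so that $2X^\top\Omega\mu/n-M=2n^{-1}\sum_kg_k$. In the same way,
$$E\Big(\sum_kg_k\Big)^2\lesssim\sum_kq(g_k)\lesssim\sum_k\Big\{q(X_k)+\sum_i|\Omega_{ik}|\,q(\mu_i)\Big\}\lesssim n\lambda.$$
By (8), both remainders are $o_p(1)$, which proves the proposition.

Under the premise of the corollary, $\hat V+r\ge V-o_p(1)$. Condition 3 then gives $(\hat V+r)/V\ge1-o_p(1)$, and Proposition 1 gives the coverage. ∎

## S6 Proposition 5 and Corollary 2: The Hájek estimator

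As in (7), $s(\psi_{id}Y_i)\lesssim s_i$ and $q(\psi_{id}Y_i)\lesssim E(q_i)$. Averaging over $i$ and using Lemma 1(ii),
$$E\{s(\nu_d)^2\}\lesssim\kappa,\qquad q(\nu_d)\lesssim\lambda,\qquad\|s(\nu_d)\|_\infty\lesssim s_{\max}.$$
The variables $\xi_i^\circ=\psi_{ia}(Y_i-\nu_a)-\psi_{ib}(Y_i-\nu_b)$ are bounded, and their sensitivities obey the same average and maximal bounds as those of the $\xi_i$. Lemma 5 therefore applies to the $X_i^\circ$. The argument of Section S5 applies to the $\xi_i^\circ$, with $M^\circ=0$.

*Linearization.* Let $t_d=n^{-1}\sum_i\psi_{id}(Y_i-\nu_d)$. Since $E_i\psi_{id}=1$,
$$|E_i(\psi_{id}\nu_d)-\nu_d|\le k_2\nabla_i\nu_d.\tag{9}$$
By the definition of $\nu_d$ and (9),
$$\Big|\frac1n\sum_iE_i\{\psi_{id}(Y_i-\nu_d)\}\Big|\le\frac{k_2\,s(\nu_d)}{n}=O_p(\kappa^{1/2}/n).$$
The remaining part of $t_d$ is $O_p\{(\lambda/n)^{1/2}\}$ by Lemma 2(i).

The $c_i$ are bounded under Condition 5, so $n^{-1}\sum_i\psi_{id}=1+O_p(n^{-1/2})$. Since $\hat\nu_d-\nu_d=t_d/(n^{-1}\sum_i\psi_{id})$, (8) gives
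$$n^{1/2}(\hat\tau_{\rm H}-\tau_W)=n^{-1/2}\sum_iX_i^\circ+o_p(1).$$
This proves the first claim. We also have $\hat\nu_d-\nu_d=o_p(1)$, so the $\xi_i^\circ$ may be used in $\hat V_{\rm H}$ at a cost of $o_p(1)$. Hence, $\hat V_{\rm H}=V^\circ-R^\circ+J^\circ+o_p(1)$.

*Reciprocity.* Let $\zeta_k=\nabla_k\nu_a+\nabla_k\nu_b$, so that $\sum_kE(\zeta_k^2)\lesssim\lambda$. For $k\not\sim i$,
$$|a^\circ_{ik}-a_{ik}|=|\Delta_i(\psi_{ia}\Delta_k\nu_a-\psi_{ib}\Delta_k\nu_b)|\le k_2(\zeta_k+E_i\zeta_k).$$
Self-adjointness of $E_i$ and Lemma 1(i) give
$$E\big(|a^\circ_{ik}-a_{ik}|\,|a_{ki}|\big)\le3k_2E(\zeta_k\nabla_iX_k).$$
The same bound holds with $a^\circ_{ki}$ and $X_k^\circ$ in place of $a_{ki}$ and $X_k$. Summing over pairs and using (3), the Cauchy–Schwarz inequality and (8),
$$E|R^\circ-R|\lesssim\frac1n\sum_kE\big[\zeta_k\{s(X_k)+s(X_k^\circ)\}\big]\lesssim(\lambda\kappa/n)^{1/2}\to0.$$
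This proves the proposition.

For the corollary, $J^\circ=n^{-1}\sum_i(\mu_i^\circ)^2$. By (9), $|\mu_i^\circ-(\mu_i-\tau_W)|\le k_2\zeta_i$, so $J^\circ=\Theta+o_p(1)$. The treated share converges to $p$, so $n$ times the squared two-sample standard error is $\hat V_{\rm H}+o_p(1)$. That quantity is therefore $V^\circ-R+\Theta+o_p(1)$. Both claims follow from the normal limit. ∎

## S7 Proposition 6: Lower bound

Split the units into groups of size $m$, and give each group $B$ an independent, uniformly random sign $\eta_B$. With $w_j=2z_j-1$, consider two sets of potential outcomes for $i\in B$:
$$\text{(I)}\quad y_i=\eta_B\prod_{j\in B\setminus\{i\}}w_j,\qquad\qquad\text{(II)}\quad y_i=\eta_Bw_i.$$
Under (I), $\tau_W=0$, $s_i=m$ and $R=4(m-1)$. Under (II), there is no interference, and $\tau_W$ is twice the average sign. Both satisfy the premise for every choice of signs.

Under (I), $Y_i=w_i\,\eta_B\prod_{j\in B}w_j$. The variables $\eta_B\prod_{j\in B}w_j$ are independent uniform signs, and they are independent of $Z$. Averaged over the signs, the data therefore have the same distribution under (I) and (II).

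It follows that, under (II) with random signs, the interval contains both $0$ and $\tau_W$ with probability at least $1-2\alpha$. On that event, its length is at least $|\tau_W|$. The central limit theorem gives $n^{1/2}\tau_W\xrightarrow{d}(4m)^{1/2}\mathcal N$, and $4m=4+r$. The stated bound thus holds on average over the signs, and hence for at least one choice of them. ∎
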